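\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\header}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\e}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\inN}{\mathcal{I}}
\newcommand{\outN}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Round}{Round}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\dist}{dist}

\title{DegSim: Faster Single-Source SimRank Computation\\ with a Linear-Size Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{single-source SimRank query} asks for the similarity of one node to every
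node of a directed graph, up to additive error $\e$. On a graph with $n$ nodes, $m$
edges and reverse PageRank $\pi$, the PRSim algorithm of Wei et al.\ answers it in
average time $\tO(\kappa/\e^2)$, where $\kappa=n\sum_w\pi(w)^2$. Its index has size
$O(m)$ and is built in time $O(m/\e)$.

This paper gives DegSim, which has the same index size and preprocessing time and
lowers the average query time to $\tO(\kappa/\e^{4/3})$. Its expected time is also
$\tO(n/\e^{2/3})$ for every source. On power-law graphs it improves the bound of
PRSim for every exponent $\gamma>1$. For $\gamma\le4/3$ it takes time
$\tO(n^{2/\gamma-1}/\e)$, which, whenever it is sublinear, is optimal up to
logarithmic factors among all algorithms. For every distribution of reverse PageRank,
we also prove a lower bound that matches DegSim up to logarithmic factors for
\emph{local} indices of any polynomial size. This class contains the indices of
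SLING, PRSim and DegSim.
\end{abstract}

\section{Introduction}\label{sec:intro}

SimRank, introduced by Jeh and Widom~\cite{JW02}, scores a pair of nodes by the
similarity of their in-neighbors. Let $G=(V,E)$ be a directed graph with $n$ nodes
and $m$ edges. Write $\inN(v)$ for the in-neighbors of $v$ and $d(v)=|\inN(v)|$.
For a constant decay factor $c\in(0,1)$, SimRank is defined by $s(u,u)=1$ and
\begin{equation}\label{eq:def}
s(u,v)=\frac{c}{d(u)\,d(v)}\sum_{u'\in\inN(u)}\sum_{v'\in\inN(v)}s(u',v')
\qquad(u\ne v),
\end{equation}
where the right side is read as $0$ if $d(u)d(v)=0$. We study the following query.

\begin{definition}[Approximate Single-Source Queries]
The input is a source $u$, an error bound $\e\in(0,1)$ and a failure probability
$\delta\in(0,1/3]$. The output is the list of nonzero entries of a vector
$\hat s(u,\cdot)$. With probability at least $1-\delta$, it must satisfy
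$|\hat s(u,v)-s(u,v)|\le\e$ for all $v$ simultaneously.
\end{definition}

An index may depend on $G$ and $\e$. The \emph{average} query time is the expected
time for a uniformly random source. The notation $\tO$ hides a factor
$\log(n/\delta)\log^{O(1)}(2/\e)$. We write $\pi(w)$ for the reverse PageRank of $w$
(Section~\ref{sec:prelim}), $\pi_j$ for its $j$-th largest value, and
\[
\kappa=n\sum_{w\in V}\pi(w)^2 .
\]

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\caption{Single-source SimRank algorithms. Bounds involving $\kappa$ are averages
over the source.}\label{tbl:compare}
\smallskip
\begin{tabular}{|l|c|c|c|}\hline
Algorithm & Query time & Index size & Preprocessing time\\\hline
DegSim & $\tO(\min\{\kappa/\e^{4/3},\,n/\e^{2/3}\})$ & $O(m)$ & $O(m/\e)$\\\hline
PRSim~\cite{PRSim} & $\tO(\kappa/\e^2)$ & $O(m)$ & $O(m/\e)$\\\hline
SLING~\cite{SLING} & $O(n/\e)$ & $O(n/\e)$ & $O(m/\e)+\tO(n/\e^2)$\\\hline
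ProbeSim~\cite{ProbeSim} & $\tO(n/\e^2)$ & none & none\\\hline
ExactSim~\cite{ExactSim} & $\tO(m+1/\e^2)$ & none & none\\\hline
SimPush~\cite{SimPush} & $\tO(m/\e+1/\e^3)$ & none & none\\\hline
\end{tabular}
\end{table}

\header{Power-law graphs.}
For a constant $\gamma>1$, we call $G$ a \emph{power-law graph with exponent
$\gamma$} if
\begin{equation}\label{eq:powerlaw}
\pi_j=\Theta\big(j^{-1/\gamma}n^{1/\gamma-1}\big)\qquad(1\le j\le n).
\end{equation}
Wei et al.~\cite{PRSim} state their hypothesis for out-degrees, but
\eqref{eq:powerlaw} is the form in which their analysis uses it. Under lower bounds
on $\e$ and $\delta$, they obtain average time $\tO(1/\e^2)$ for $\gamma>2$, one more
logarithm for $\gamma=2$, and
\begin{equation}\label{eq:prsim}
O\Big(\min\big\{n^{1/\gamma}/\e^{2-1/\gamma},\ n^{2/\gamma-1}/\e^2\big\}\Big)
\qquad\text{for }1<\gamma<2 .
\end{equation}

\header{Motivations.}
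To our knowledge, these remain the best sublinear bounds in terms of $\kappa$ or
$\gamma$ for an index of size $O(m)$. The bounds of the later algorithms ExactSim and
SimPush are at least linear in $m$ (Table~\ref{tbl:compare}). Two questions are
therefore open. Can a linear-size index avoid the Monte Carlo factor $1/\e^2$? What
is the best query time for a given distribution of reverse PageRank?

\header{Contributions.}
We answer the first question, and we answer the second for a broad class of indices.

(1) We give DegSim, whose index has size $O(m)$ and is built deterministically in time
$O(m/\e)$. On every graph, its average query time is $\tO(\kappa/\e^{4/3})$, and its
expected time for each source is $\tO(n/\e^{2/3})$. On power-law graphs its average
time is $\tO(T_\gamma)$, with one more factor $\log n$ at $\gamma=2$, where
\begin{equation}\label{eq:Tgamma}
T_\gamma=\begin{cases}
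1/\e^{4/3}, & \gamma\ge2,\\
n^{2/\gamma-1}/\e^{2-4/(3\gamma)}, & 4/3<\gamma<2,\\
n^{2/\gamma-1}/\e, & 1<\gamma\le4/3 .
\end{cases}
\end{equation}
No lower bound on $\e$ or $\delta$ is needed. For $\gamma<2$, the power of $n$ is the
smaller of the two in \eqref{eq:prsim}, and the power of $1/\e$ is smaller than both.
At $\gamma=3/2$, for example, $\min\{n^{2/3}/\e^{4/3},n^{1/3}/\e^2\}$ becomes
$n^{1/3}/\e^{10/9}$.

(2) For a nonincreasing sequence $p=(p_1,\dots,p_n)$, define
\begin{equation}\label{eq:Phi}
\Phi(p,\e)=\max_{1\le j\le n}\Phi_j,\qquad
\Phi_j=n\cdot\min\Big\{k_j,\ \frac{j\,p_j^2\sqrt{k_j}}{\e}\Big\},\qquad
k_j=\min\{j,\e^{-2/3}\}.
\end{equation}
The average time of DegSim is $\tO(\Phi(\pi,\e)\log n)$. We prove a lower bound of
$\Omega(\Phi(p,\e)/\log^2n)$ for every reverse PageRank profile $p$ and every
\emph{local} index (Definition~\ref{def:local}). Such an index may hold all hitting
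probabilities, stored walks, and an arbitrary polynomial-size sketch of the walks from
each node. Within this class the exponents $4/3$ and $2/3$ are optimal, and so is each
case of \eqref{eq:Tgamma} when $T_\gamma\le n$.

(3) For $\gamma\le4/3$ and $T_\gamma\le n$, the bound $T_\gamma$ is optimal for
\emph{all} algorithms, because the output can be that large. For $\gamma>4/3$ we do
not prove optimality beyond local indices. Section~\ref{sec:lower} describes the
remaining gap.

\section{Preliminaries}\label{sec:prelim}

Graphs may have self-loops but no parallel edges. We write $\outN(v)$ for the
out-neighbors of $v$ and $\Delta\ge1$ for the maximum in-degree. We assume $m\ge n$;
otherwise read $m$ as $m+n$. Arithmetic operations and uniform random numbers have
unit cost, and sparse vectors are kept in hash tables. Hidden constants may depend on
$c$ and $\gamma$. Table~\ref{tbl:notation} collects the main symbols.

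\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\caption{Notation.}\label{tbl:notation}
\smallskip
\begin{tabular}{|l|l|}\hline
$\alpha$ & the stopping probability $1-\sqrt c$\\
$h_\ell(v,w)$, $\psi_\ell(v,w)$ & a hitting probability and its rounded approximation\\
$\eta(w)$, $\hat\eta(w)$ & the last-meeting probability and its approximation\\
$\xi$, $L$ & the internal precision $\Theta(\e)$ and the maximum walk length\\
$\rho(w)$ & the total hitting probability of $w$ over all sources and steps $0,\dots,L$\\
$W_k$, $\theta_k$ & a group of meeting nodes and its rounding unit $\xi/\sqrt k$\\\hline
\end{tabular}
\end{table}

\header{$\sqrt c$-walks and reverse PageRank.}
Put $\alpha=1-\sqrt c$. In each step a \emph{$\sqrt c$-walk} stops with probability
$\alpha$, and otherwise moves to a uniformly random in-neighbor. It also stops if
there is no in-neighbor. Let $H(v,y)=\sqrt c/d(v)$ for $y\in\inN(v)$, and $H(v,y)=0$
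otherwise. The \emph{hitting probability} $h_\ell(v,w)=H^\ell(v,w)$ is the probability
that a walk from $v$ is at $w$ at step $\ell$. Thus
\begin{equation}\label{eq:rows}
\sum_w h_\ell(v,w)\le c^{\ell/2},\qquad \sum_{\ell\ge0}\sum_w h_\ell(v,w)\le1/\alpha .
\end{equation}
The \emph{reverse Personalized PageRank} is $\pi(u,w)=\alpha\sum_\ell h_\ell(u,w)$,
and the \emph{reverse PageRank} is $\pi(w)=\frac1n\sum_u\pi(u,w)$. We have
$\pi(w)\ge\alpha/n$ and $\sum_w\pi(w)\le1$. For a source $u$, put
\[
\kappa(u)=n\sum_w\pi(u,w)\,\pi(w).
\]
Then $\kappa(u)\ge\alpha^2$, and the average of $\kappa(u)$ over $u$ is $\kappa$.

\header{SimRank and last meetings.}
Two walks \emph{meet} at step $\ell$ if they are at the same node at that step. The
\emph{last-meeting probability} $\eta(w)$ is the probability that two independent
walks from $w$ meet at no step $\ell\ge1$. Tian and Xiao~\cite{SLING} proved that, for
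all $u$ and $v$,
\begin{equation}\label{eq:sling}
s(u,v)=\sum_{\ell\ge0}\sum_{w\in V}h_\ell(u,w)\,\eta(w)\,h_\ell(v,w).
\end{equation}
We call $w$ in this sum a \emph{meeting node}.

\header{Truncation and rounding.}
Throughout the algorithm we use
\[
\xi=\frac1{\lceil64/(c\,\alpha^6\e)\rceil},\qquad
L=\lfloor\log_{1/c}(1/\xi)\rfloor,\qquad
\rho(w)=\sum_{i=0}^L\sum_v h_i(v,w),
\]
and $\lambda$ is the least odd integer that is at least $8\ln(5Ln/\delta)$. Note that
$L\ge1$, that $c^{L+1}<\xi\le c^L$, and that $1\le\rho(w)\le n\pi(w)/\alpha$.

Let $\psi_0$ be the identity matrix. For $1\le i\le L$, obtain $\psi_i$ from
$H\psi_{i-1}$ by rounding each entry down to a multiple of $\xi$. The following fact
is standard~\cite{Sarlos,SLING}. Its proof, like those of the later results, is in
Appendix~\ref{sec:proofs}.

\begin{lemma}\label{lem:table}
Entrywise, $0\le h_i-\psi_i\le\xi/\alpha$. The matrices $\psi_0,\dots,\psi_L$ have
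$O(n/\xi)$ nonzero entries in total and can be computed in time $O(m/\xi)$.
\end{lemma}

\section{DegSim algorithm}\label{sec:alg}

DegSim evaluates \eqref{eq:sling} in two passes. A forward pass estimates
$h_\ell(u,\cdot)$. A backward pass multiplies the result, weighted by $\eta$, by
$H^\ell$.

The exponent $4/3$ arises as follows. Suppose that small amounts sent along edges are
randomly rounded to $0$ or $\theta$, so that the work is proportional to $1/\theta$. A
node of in-degree at most $K$ then receives noise of variance at most $K\theta^2$. A
node of larger in-degree can store its $K$ largest hitting probabilities within an
$O(m)$ budget. Its other hitting probabilities are at most $1/K$, and sampling those
alone gives variance about $\theta/K$. Both variances equal $\e^2$ when $K=\e^{-2/3}$
and $\theta=\e^{4/3}$.

\subsection{Computing All Last-Meeting Probabilities}

Sampling $\eta$ during a query would already cost $1/\e^2$, and sampling it in advance
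would cost $n/\e^2$. We compute it deterministically, by a sparsified form of a known
triangular recurrence~\cite{YM15,SimPush}. Let $\xi_t=\xi\,c^{-(L-t)/2}$. Set
$\tilde\eta_0(v)=1$ and, for $t=1,\dots,L$,
\begin{equation}\label{eq:eta}
\tilde\eta_t(v)=1-\sum_{\ell=1}^t\ \sum_{w:\ \psi_\ell(v,w)\ge\xi_t}
\psi_\ell(v,w)^2\,\tilde\eta_{t-\ell}(w).
\end{equation}
Let $\hat\eta$ be $\tilde\eta_L$, rounded down to multiples of $\xi$ and clipped to
$[0,1]$. The coefficients in \eqref{eq:eta} may sum to more than $1$ when $c>1/2$. The
recurrence is still stable, because the exact system can be inverted using
first-meeting probabilities.

\begin{lemma}\label{lem:eta}
Given $\psi_0,\dots,\psi_L$, the vector $\hat\eta$ can be computed in time $O(n/\xi)$.
It satisfies $\|\hat\eta-\eta\|_\infty\le10\xi/\alpha^3$.
\end{lemma}

\subsection{Precomputing Hitting Probabilities at Dense Nodes}

The few meeting nodes of highest PageRank allow a coarser rounding unit than
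$\e^{4/3}$, so we divide the meeting nodes into groups. Let $K$ be the least power of
two with $K\ge\min\{\Delta,\xi^{-2/3}\}$. Rank the nodes by decreasing $\rho$,
breaking ties by identifier. For each power of two $k<K$, the \emph{group} $W_k$
consists of the nodes with rank in $[k,2k)$. The last group $W_K$ consists of all
nodes with rank at least $K$. Put $\theta_k=\xi/\sqrt k$. Since $K\le2\xi^{-2/3}$ and
$\xi\le1/64$,
\begin{equation}\label{eq:theta}
k\theta_k^2=\xi^2,\qquad k\theta_k\le1 .
\end{equation}

Fix a group $W_k$. A node $v\in V$ is \emph{dense} for this group if $d(v)>Lk$, and
\emph{sparse} otherwise. Consider the triples $(i,v,w)$ with $1\le i\le L$, $v$ dense
and $w\in W_k$. Such a triple is \emph{light} if $k=K$ and $\psi_i(v,w)<1/K$.
Otherwise it is \emph{stored}. The group is \emph{complete} if $k<K$ or no node is
dense for it. A complete group has no light triples. Finally, let
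\[
\sigma_k(u)=\sum_{\ell=0}^L\sum_{w\in W_k}h_\ell(u,w)\,\rho(w).
\]

\begin{algo}[Preprocessing]\label{alg:index}\leavevmode
\begin{enumerate}
\item Sort each out-adjacency list by increasing in-degree, as in~\cite{PRSim}.
\item Compute $\psi_0,\dots,\psi_L$, the vectors $\hat\eta$ and $\rho$, and the groups.
\item For each group, keep $\psi_i(v,w)$ for the stored triples in two forms. The
\emph{row} $(i,v)$ lists them by the identifier of $w$. The \emph{column} $(i,w)$
lists the nonzero ones by decreasing value. Omit empty columns, and discard the rest
of $\psi$.
\item \emph{Mark} the pair $(u,k)$ if $W_k$ is complete and
$nk<(1+\sigma_k(u))/\theta_k$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:index}
Each row for $W_k$ has at most $k$ entries. The index has size $O(m)$ and is built in
time $O(m/\e)$. If $(u,k)$ is not marked, then $(1+\sigma_k(u))/\theta_k=O(nk)$.
\end{lemma}

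For the analysis, we split each hitting probability at the first dense node on the
walk. For a fixed group, define $V\times W_k$ matrices $P_i$ (the stored part) and
$Q_i$ (the light part). Let $P_0(v,w)=\one[v=w]$ and $Q_0=0$. For $i\ge1$, let
\[
\big(P_i(v,w),\,Q_i(v,w)\big)=\begin{cases}
\big((HP_{i-1})(v,w),\,(HQ_{i-1})(v,w)\big), & v\text{ sparse},\\
\big(\psi_i(v,w),\,0\big), & (i,v,w)\text{ stored},\\
\big(0,\,h_i(v,w)\big), & (i,v,w)\text{ light}.
\end{cases}
\]

\begin{lemma}\label{lem:split}
For $0\le i\le L$, entrywise on $V\times W_k$, we have
$0\le h_i-P_i-Q_i\le\xi/\alpha$ and $0\le Q_i\le2k\theta_k/\alpha$. If $W_k$ is
complete, then $Q_i=0$.
\end{lemma}

\subsection{Sampling Hitting Probabilities from the Source}

The forward pass estimates $h_\ell(u,w)$ for all $w\in W_k$. It follows the adaptive
backward push scheme of Wei, Wen and Yang~\cite{WWY}: obtain rough estimates, push
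backward from each candidate $w$ to a depth set by its estimate, and correct the result
with random walks. Our pushes never follow an edge into a dense node. At a dense node,
large stored entries are read from columns, small stored entries are read from rows by
a smaller batch of walks, and light entries are sampled.

Consider a walk $X_0=u,X_1,\dots$, run for at most $\ell$ steps. Let $\tau$ be the
first step at which it is at a dense node, or its last step if there is none. The walk
\emph{exits} if $\tau<\ell$ and $X_\tau$ is dense.

\begin{algo}[Forward Pass]\label{alg:forward}
The input is $(u,k,\ell)$. Write $\theta=\theta_k$.
\begin{enumerate}
\item If $(u,k)$ is marked, compute $\hat h=P_\ell(u,\cdot)$ exactly and return it.
\item Sample $\lambda/\xi$ walks from $u$. Let $\bar h(w)$ be the fraction that are at
$w$ at step $\ell$. The \emph{candidates} are the nodes $w\in W_k$ with
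$\bar h(w)\ge\xi$.
\item For each candidate $w$, put $t_w=\theta/\bar h(w)$ and $\phi_0^w(v)=\one[v=w]$.
For $i=1,\dots,\ell$, compute
\begin{align*}
r_{i-1}^w(v)&=\phi_{i-1}^w(v)\,\one[\phi_{i-1}^w(v)<kt_w],\\
\phi_i^w(v)&=\begin{cases}
\big(H(\phi_{i-1}^w-r_{i-1}^w)\big)(v), & v\text{ sparse},\\
P_i(v,w)\,\one[P_i(v,w)\ge t_w], & v\text{ dense}.
\end{cases}
\end{align*}
\item For a walk from $u$ and a candidate $w$, define
$Y_1=\sum_{t=1}^{\tau}r^w_{\ell-t}(X_t)$. If the walk does not exit, let $Y_2=Y_3=0$.
If it exits, let
\begin{align*}
Y_2&=P_{\ell-\tau}(X_\tau,w)\,\one[P_{\ell-\tau}(X_\tau,w)<t_w],\\
Y_3&=\one[(\ell-\tau,X_\tau,w)\text{ is light and the walk is at $w$ at step $\ell$}].
\end{align*}
Sample two independent batches of $R_1=\lceil64L/(\alpha\theta)\rceil$ and
$R_2=\lceil16/(k\theta)\rceil$ walks, shared by all candidates. The estimate for $w$
is $\phi_\ell^w(u)$, plus the mean of $Y_1+Y_3$ over the first batch, plus the mean of
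$Y_2$ over the second.
\item Perform Step 4 independently $\lambda$ times, and let $M_w$ be the median
estimate for $w$. Return $\hat h(w)=\min\{2\bar h(w),\max\{0,M_w-\xi\}\}$ for
candidates, and $\hat h(w)=0$ for other nodes.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:ferror}
With probability at least $1-2|W_k|e^{-\lambda/8}$, Algorithm~\ref{alg:forward}
satisfies $0\le h_\ell(u,w)-\hat h(w)\le3\xi/\alpha$ for all $w\in W_k$.
\end{lemma}

\begin{lemma}\label{lem:ftime}
The output of Algorithm~\ref{alg:forward} always satisfies $\hat h\ge0$ and
$\|\hat h\|_1\le2$. If $(u,k)$ is marked, the time is $O(L^2nk)$. Otherwise the
expected time is $\tO((1+\sigma_k(u))/\theta_k)$, the output has at most $1/\xi$
nonzero entries, and $\E[\hat h(w)]\le2h_\ell(u,w)$.
\end{lemma}

\subsection{Sampling Backward from the Meeting Nodes}

The backward pass estimates $H^\ell a$ for a nonnegative vector $a$ supported on
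$W_k$. Write $\theta=\theta_k$. We use the randomized push of~\cite{PRSim,RBS}. For
$z\ge0$ and $U\in(0,1]$, let
\[
\Round(z;U)=\max\{z,\theta\}\cdot\one[z\ge U\theta].
\]
For a nonnegative vector $x$, draw a fresh uniform $U_y$ for each $y$ with $x(y)>0$,
and define
\[
\Push(x)(v)=\sum_{y\in\inN(v):\ x(y)>0}\Round\big(H(v,y)\,x(y);\,U_y\big).
\]
The nonzero contributions of $y$ go to a prefix of its sorted out-adjacency list, so
the rest of that list is never read.

A dense node needs to know which meeting node a contribution came from, in order to
separate light triples from stored ones. A sparse node needs all contributions along an
edge to be merged before rounding, in order to keep its variance small. We therefore
run two propagations. The first keeps the meeting nodes apart and supplies only light
contributions. The second merges them.

\begin{algo}[Backward Pass]\label{alg:backward}
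The input is $(k,\ell,a)$. Below, $w$ ranges over the support of $a$.
\begin{enumerate}
\item If $W_k$ is not complete, then independently for each $w$, set
$g_0^w(v)=a(w)\one[v=w]$ and $g_i^w=\Push(g_{i-1}^w)$ for $i=1,\dots,\ell$.
\item Set $f_0=a$. For $i=1,\dots,\ell$, draw a fresh uniform $U_{i,w}$ for each $w$
and set
\[
f_i(v)=\begin{cases}
\Push(f_{i-1})(v), & v\text{ sparse},\\[1mm]
\displaystyle\sum_{w:\,(i,v,w)\text{ stored}}\Round\big(a(w)\psi_i(v,w);U_{i,w}\big)
+\sum_{w:\,(i,v,w)\text{ light}}g_i^w(v), & v\text{ dense}.
\end{cases}
\]
The push stops at the first dense node of each list. The stored terms are read from a
prefix of column $(i,w)$. The light terms are found by testing each nonzero entry of
$g_i^w$ against the corresponding row.
\item Return $f_\ell$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:bvar}
If $\|a\|_1\le2$, then $\E[f_\ell]=(P_\ell+Q_\ell)a$, and
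$\Var[f_\ell(v)]\le5L\xi^2/\alpha$ for every $v$.
\end{lemma}

\begin{lemma}\label{lem:btime}
The expected time of Algorithm~\ref{alg:backward} is
$\tO\big(1+|\operatorname{supp}a|+\sum_wa(w)\rho(w)/\theta_k\big)$. If $W_k$ is
complete, its time is also $O(L^2nk)$.
\end{lemma}

\subsection{Putting the Passes Together}

Let $M=(L+1)(1+\log_2K)$ be the number of pairs $(k,\ell)$ with $0\le\ell\le L$.

\begin{algo}[Query]\label{alg:query}
The input is a source $u$.
\begin{enumerate}
\item For each pair $(k,\ell)$, run Algorithm~\ref{alg:forward} and set
$a_{k,\ell}(w)=\hat\eta(w)\hat h(w)$.
\item A \emph{round} runs Algorithm~\ref{alg:backward} independently on each
$(k,\ell,a_{k,\ell})$ and adds the $M$ outputs. Average $\lceil20ML/\alpha\rceil$
independent rounds.
\item Perform Step 2 independently $\lambda$ times, and return the coordinatewise
median.
\end{enumerate}
\end{algo}

\header{Error Analysis.}
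Lemmas~\ref{lem:eta}, \ref{lem:split} and~\ref{lem:ferror} bound the bias of a round,
and Lemma~\ref{lem:bvar} bounds its variance.

\begin{theorem}\label{thm:error}
For every source $u$, with probability at least $1-\delta$, the output of
Algorithm~\ref{alg:query} satisfies $|\hat s(u,v)-s(u,v)|\le\e$ for all $v$.
\end{theorem}

\header{Query Time Analysis for Worst-Case Graphs.}
The two passes have the same cost bound in each group. Summing over the groups gives
the main result.

\begin{theorem}\label{thm:query}
On every graph, DegSim builds an index of size $O(m)$ deterministically in time
$O(m/\e)$. For every source $u$, its expected query time is
\begin{equation}\label{eq:main}
\tO\Big(\sum_{k=1,2,4,\dots,K}\min\Big\{nk,\ \frac{(1+\sigma_k(u))\sqrt k}{\e}\Big\}\Big)
\ \le\ \tO\Big(\min\Big\{\frac{\kappa(u)}{\e^{4/3}},\
\frac{\kappa(u)\sqrt\Delta}{\e},\ \frac{n}{\e^{2/3}}\Big\}\Big).
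\end{equation}
Its average query time is $\tO(\kappa/\e^{4/3})$, and also $\tO(\Phi(\pi,\e)\log n)$.
\end{theorem}

\header{Query Time Analysis for Power-Law Graphs.}
For $\gamma<2$, the average cost of group $W_k$ is
$\tO(n^{2/\gamma-1}k^{3/2-2/\gamma}/\e)$. The exponent of $k$ changes sign at
$\gamma=4/3$, which explains the second threshold in \eqref{eq:Tgamma}.

\begin{theorem}\label{thm:powerlaw}
Suppose that $\pi_j=O(j^{-1/\gamma}n^{1/\gamma-1})$ for a constant $\gamma>1$. For all
$\e$ and $\delta$, the average query time of DegSim is $\tO(T_\gamma)$ if
$\gamma\ne2$, and $\tO(T_2\log n)$ if $\gamma=2$. If $\gamma\le2$, the expected time
for every individual source is $\tO(n^{1/\gamma}/\e)$.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

In this section $n\ge20$, $n^{-O(1)}\le\e\le c/2$ and $\delta=1/3$. A word has
$O(\log n)$ bits.

\header{Profiles.}
A \emph{profile} is a sequence $p_1\ge\dots\ge p_n\ge\alpha/n$ with $\sum_jp_j\le1$.
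The sorted reverse PageRanks of any graph form a profile. An $n$-node graph \emph{has
profile $p$} if
\[
p_j/C\le\pi_j\le C\,p_{\lceil j/3\rceil}\qquad(1\le j\le n),
\]
where $C$ is a sufficiently large constant depending only on $c$. Comparing terms in
\eqref{eq:Phi} shows that $\Phi(\pi,\e)=\Theta(\Phi(p,\e))$ for such a graph.

\header{Local indices.}
Tag each edge $(y,v)$ with the position of $y$ in $\inN(v)$, in order of identifiers.
Let $G_v$ be the set of tagged edges on paths that end at $v$, and let $G_{w,v}$ be the
set on paths from $w$ to $v$. Paths may repeat nodes. The \emph{public data} $\Gamma$
consist of $n$, $\e$, a random string, all in-degrees and out-degrees, and the sums
$\sum_vh_\ell(v,w)$ for all $\ell$ and $w$. In particular, $\Gamma$ determines $\pi$
and $\rho$.

\begin{definition}[Local index]\label{def:local}
A local index has two parts.
\begin{enumerate}
\item Each node $v$ has an array of $n^{O(1)}$ words, which is an arbitrary function
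of $(\Gamma,v,G_v)$.
\item Each node $w$ has $n^{O(1)}$ inverted lists. A list contains distinct nodes
reachable from $w$, each with a one-word key, sorted by key and then by identifier.
For each list, the membership and key of $v$ are arbitrary functions of
$(\Gamma,w,v,G_{w,v})$.
\end{enumerate}
A query algorithm knows $\Gamma$ and is charged only for \emph{probes}. A probe reads
one array word, reads one entry of an adjacency list ordered by identifier, or advances
one entry in an inverted list that is read from its front.
\end{definition}

The values $\eta(v)$ and $h_\ell(v,\cdot)$, and walks sampled from $v$, depend only on
$G_v$ and $\Gamma$. The value that a backward search from $w$ assigns to $v$ depends
only on $G_{w,v}$ and the in-degrees. Hence the indices of SLING and PRSim are local.
So is that of DegSim: its rows, marks and $\hat\eta$ are arrays, and its columns and
sorted adjacency lists are inverted lists.

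\begin{theorem}\label{thm:lower}
Let $p$ be any profile.
\begin{enumerate}
\item[(a)] There is a graph with profile $p$ on which every algorithm, with any index,
has average query time $\Omega\big(\max_j\min\{n,\,njp_j^2/\e\}\big)$.
\item[(b)] For every algorithm with a local index, there is a graph with profile $p$
on which its average number of probes is $\Omega(\Phi(p,\e)/\log^2n)$.
\end{enumerate}
\end{theorem}

Part (a) counts nonzero outputs. For part (b), we build a graph in which each of many
outputs solves an instance of the Gap-Hamming problem~\cite{CR}.

\begin{corollary}\label{cor:tight}
The following hold up to logarithmic factors.
\begin{enumerate}
\item[(i)] If $T_\gamma\le n$, then $T_\gamma$ is the optimal average query time on
power-law graphs for local indices. If also $\gamma\le4/3$, it is optimal for all
algorithms.
\item[(ii)] If $1\le\kappa_0\le n\e^{2/3}$, then $\kappa_0/\e^{4/3}$ is the optimal
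average query time for local indices on graphs with $\kappa=\Theta(\kappa_0)$. At the
upper end of this range it equals $n/\e^{2/3}$.
\end{enumerate}
\end{corollary}

\header{Scope of the lower bounds.}
Theorem~\ref{thm:lower} prescribes the reverse PageRanks of the hard graphs. It does
not prescribe their degrees, and \eqref{eq:main} gives a better bound when $\Delta$ is
small. Part (b) also does not cover indices that combine information about unrelated
nodes, such as a table of SimRank values. For such indices, with $\gamma>4/3$ and
$T_\gamma\le n$, a gap of at most $\e^{-1/3}$ remains between part (a) and $T_\gamma$.
On our hard graphs, a single-source query amounts to one single-pair query per output.
A lower bound polynomially above the number of outputs, valid for all indices of size
$O(m)$, would thus give a polynomial cell-probe lower bound for an explicit static
problem. That is a long-standing open problem; see~\cite{GGKS}.

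\section{Related Work}\label{sec:related}

\header{PRSim and SLING.}
PRSim~\cite{PRSim} is the closest earlier work. We take from it the analysis in terms
of reverse PageRank, the special treatment of nodes of high PageRank, and the sorted
adjacency lists. Step 1 of Algorithm~\ref{alg:backward} is a rescaled variant of its
Variance Bounded Backward Walk. SLING~\cite{SLING} stores all hitting probabilities
above $\Theta(\e)$, and PRSim stores them for selected meeting nodes. DegSim selects
entries by the in-degree of the starting node, which is what bounds the rounding noise.

\header{Index-free methods.}
ProbeSim~\cite{ProbeSim}, SimPush~\cite{SimPush} and ExactSim~\cite{ExactSim} need no
preprocessing, an advantage that DegSim does not have. On sparse graphs with small
$\e$, the bound of ExactSim can be smaller than \eqref{eq:main}. In that range one can
use the stored $\hat\eta$ to evaluate the first $L+1$ levels of \eqref{eq:sling}
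directly in time $O(mL)$, as in~\cite{MKK}.

\header{Personalized PageRank.}
Randomized Backward Search~\cite{RBS} estimates $\pi(\cdot,w)$ to additive error $\e$
in time $\sum_v\sqrt{d(v)}\,\pi(v,w)/\e$, up to logarithmic factors, and its authors
also apply it to SimRank. Our backward pass uses their square-root tradeoff at sparse
nodes. The index, together with the second propagation, caps the factor $\sqrt{d(v)}$
at about $\e^{-1/3}$. Our forward pass builds on the bidirectional estimator of
Lofgren, Banerjee and Goel~\cite{LBG} and its adaptive version in~\cite{WWY}. Giving
each node index space in proportion to its degree appears, for stored walks, in
FORA~\cite{FORA}.

\header{Last-meeting probabilities.}
Sarl\'os et al.~\cite{Sarlos} compute Personalized PageRank by rounded dynamic
programming with geometrically increasing precision, and reduce SimRank to it by
inclusion--exclusion. Maehara et al.~\cite{MKK} characterize $\eta$ by a linear system.
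Triangular recurrences of the type in \eqref{eq:eta} are used by Yu and
McCann~\cite{YM15} and in SimPush~\cite{SimPush}. Lemma~\ref{lem:eta} supplies the
stability estimate that we need to obtain all of $\eta$ in time $O(m/\e)$ for every
$c<1$.

\section{Conclusions}

An index of size $O(m)$, built in time $O(m/\e)$, lowers the average cost of a
single-source SimRank query from $\tO(\kappa/\e^2)$ to $\tO(\kappa/\e^{4/3})$. For
local indices, $\Phi$ gives the optimal cost for every reverse PageRank profile, up to
logarithmic factors. It remains open whether a non-local index of linear size can reach
$\tO(\kappa/\e)$ on all graphs. The results are theoretical: we have neither optimized
the constants nor run experiments.

\begin{thebibliography}{99}\small
\bibitem{CR} A.~Chakrabarti and O.~Regev. An optimal lower bound on the communication
complexity of Gap-Hamming-Distance. \emph{SIAM J. Comput.}, 2012. arXiv:1009.3460.
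\bibitem{GGKS} K.~Gajulapalli, A.~Golovnev, S.~King, and S.~Saraogi. Online orthogonal
vectors revisited. arXiv:2605.04798, 2026.
\bibitem{JW02} G.~Jeh and J.~Widom. SimRank: A measure of structural-context
similarity. In \emph{KDD}, 2002.
\bibitem{ProbeSim} Y.~Liu et al. ProbeSim: Scalable single-source and top-$k$ SimRank
computations on dynamic graphs. \emph{PVLDB}, 2017. arXiv:1709.06955.
\bibitem{LBG} P.~Lofgren, S.~Banerjee, and A.~Goel. Personalized PageRank estimation
and search: A bidirectional approach. In \emph{WSDM}, 2016.
\bibitem{MKK} T.~Maehara, M.~Kusumoto, and K.~Kawarabayashi. Efficient SimRank
computation via linearization. arXiv:1411.7228, 2014.
\bibitem{Sarlos} T.~Sarl\'os, A.~Bencz\'ur, K.~Csalog\'any, D.~Fogaras, and B.~R\'acz.
To randomize or not to randomize: Space optimal summaries for hyperlink analysis. In
\emph{WWW}, 2006.
\bibitem{SimPush} J.~Shi, T.~Jin, R.~Yang, X.~Xiao, and Y.~Yang. Realtime index-free
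single source SimRank processing on web-scale graphs. \emph{PVLDB}, 2020.
arXiv:2002.08082.
\bibitem{SLING} B.~Tian and X.~Xiao. SLING: A near-optimal index structure for SimRank.
In \emph{SIGMOD}, 2016. arXiv:1604.04185.
\bibitem{RBS} H.~Wang, Z.~Wei, J.~Gan, S.~Wang, and Z.~Huang. Personalized PageRank to
a target node, revisited. In \emph{KDD}, 2020. arXiv:2006.11876.
\bibitem{ExactSim} H.~Wang, Z.~Wei, Y.~Yuan, X.~Du, and J.-R.~Wen. Exact single-source
SimRank computation on large graphs. In \emph{SIGMOD}, 2020. arXiv:2004.03493.
\bibitem{FORA} S.~Wang et al. Efficient algorithms for approximate single-source
Personalized PageRank queries. arXiv:1908.10583, 2019.
\bibitem{PRSim} Z.~Wei, X.~He, X.~Xiao, S.~Wang, Y.~Liu, X.~Du, and J.-R.~Wen. PRSim:
Sublinear time SimRank computation on large power-law graphs. In \emph{SIGMOD}, 2019.
arXiv:1905.02354.
\bibitem{WWY} Z.~Wei, J.-R.~Wen, and M.~Yang. Approximating single-source Personalized
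PageRank with absolute error guarantees. In \emph{ICDT}, 2024. arXiv:2401.01019.
\bibitem{YM15} W.~Yu and J.~A. McCann. High quality graph-based similarity search. In
\emph{SIGIR}, 2015.
\end{thebibliography}

\appendix

\section{Inequalities}

\begin{lemma}[Chernoff bound]\label{lem:chernoff}
The mean of $R$ independent Bernoulli variables with expectation $h$ is below $h/2$
with probability at most $e^{-Rh/8}$.
\end{lemma}

\begin{lemma}[Median trick]\label{lem:median}
Take $\lambda$ independent copies of a random variable $Z$ with $\Var[Z]\le\xi^2/4$.
Their median differs from $\E[Z]$ by more than $\xi$ with probability at most
$e^{-\lambda/8}$.
\end{lemma}

Indeed, each copy deviates by more than $\xi$ with probability at most $1/4$ by
Chebyshev's inequality, and Hoeffding's inequality bounds the probability that half of
them do.

\begin{lemma}[Gap-Hamming under the uniform distribution~\cite{CR}]\label{lem:ghd}
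There is a constant $\delta_0>0$ with the following property. Alice and Bob receive
independent uniform strings $x,y\in\{0,1\}^k$. They must output $0$ if the Hamming
distance satisfies $\dist(x,y)\le k/2-\sqrt k$, and $1$ if $\dist(x,y)>k/2+\sqrt k$.
For all sufficiently large $k$, every deterministic protocol that errs with probability
at most $\delta_0$ communicates $\Omega(k)$ bits in the worst case.
\end{lemma}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:table}}

If $0\le h_{i-1}-\psi_{i-1}\le\xi/\alpha$, then
$0\le h_i-H\psi_{i-1}\le\sqrt c\,\xi/\alpha$. Rounding adds at most $\xi$, and
$\sqrt c/\alpha+1=1/\alpha$. This proves the error bound by induction.

Every nonzero entry is at least $\xi$. By \eqref{eq:rows}, a node $y$ has at most
$1/(\alpha\xi)$ nonzero entries $\psi_i(y,w)$ over all $i$ and $w$. Each is sent once
along each edge leaving $y$, so the total time is $O(m/\xi)$. \qed

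\subsection{Proof of Lemma~\ref{lem:eta}}

Consider two independent walks from $v$. Let $B_\ell(v,w)=h_\ell(v,w)^2$ be the
probability that they meet at $w$ at step $\ell$. For $i\ge1$, let $F_i(v,w)$ be the
probability that their first meeting after step $0$ is at $w$ at step $i$. The rows of
$F_i$ sum to at most $c^i$. Let $\eta_t(v)$ be the probability that they do not meet in
steps $1,\dots,t$. Splitting by the first meeting, and by the last meeting up to step
$t$, gives respectively
\begin{equation}\label{eq:renewal}
B_\ell=\sum_{i=1}^\ell F_iB_{\ell-i}\quad(\ell\ge1),\qquad
\sum_{\ell=0}^tB_\ell\,\eta_{t-\ell}=\one .
\end{equation}

Let $\tilde B_{t,\ell}(v,w)=\psi_\ell(v,w)^2\,\one[\psi_\ell(v,w)\ge\xi_t]$ and
$e_t=\tilde\eta_t-\eta_t$. By \eqref{eq:eta} and the second identity in
\eqref{eq:renewal},
\[
z_t:=\sum_{\ell=0}^tB_\ell\,e_{t-\ell}
=\sum_{\ell=1}^t(B_\ell-\tilde B_{t,\ell})\,\tilde\eta_{t-\ell}.
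\]
By the first identity, $\sum_{i=1}^tF_iz_{t-i}=\sum_{\ell=1}^tB_\ell e_{t-\ell}$. Since
$B_0$ is the identity matrix,
\begin{equation}\label{eq:invert}
e_t=z_t-\sum_{i=1}^tF_i\,z_{t-i}.
\end{equation}

We prove by induction that $\|z_t\|_\infty\le8\xi_t/\alpha^2$ and
$\|e_t\|_\infty\le8\xi_t/\alpha^3$. Both vectors vanish for $t=0$. For every
$i\le L$ we have $\xi\le\xi_i\le\xi c^{-L/2}\le\sqrt\xi\le\alpha^3/8$. The induction
hypothesis therefore gives $\|\tilde\eta_i\|_\infty\le2$ for $i<t$. After thresholding
at $\xi_t$, an entry of $\psi_\ell$ is below the corresponding entry of $h_\ell$ by at
most $\xi/\alpha+\xi_t\le2\xi_t/\alpha$. Hence
$0\le B_\ell-\tilde B_{t,\ell}\le(4\xi_t/\alpha)h_\ell$ entrywise, and \eqref{eq:rows}
gives $\|z_t\|_\infty\le8\xi_t/\alpha^2$. Now \eqref{eq:invert} and
$\xi_{t-i}=\xi_tc^{-i/2}$ give
\[
\|e_t\|_\infty\le\sum_{i=0}^tc^i\cdot\frac{8\xi_tc^{-i/2}}{\alpha^2}
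\le\frac{8\xi_t}{\alpha^3}.
\]

A meeting after step $L$ requires both walks to make $L+1$ moves, so
$0\le\eta_L-\eta\le c^{L+1}<\xi$. Rounding adds at most $\xi$, and clipping does not
increase the error. As $\xi_L=\xi$, the total error is at most $10\xi/\alpha^3$.

For the time, bucket the nonzero entries of $\psi$ by value, in time $O(n/\xi)$.
Iteration $t$ reads only entries that are at least $\xi_t$, and there are at most
$n/(\alpha\xi_t)$ of them. The sum of these bounds over $t$ is geometric and equals
$O(n/\xi)$. \qed

\subsection{Proofs of Lemmas~\ref{lem:index} and~\ref{lem:split}}

If a group is not complete, then it is $W_K$ and $n\ge\Delta>LK\ge K$. The definition
of $K$ then forces $K\ge\xi^{-2/3}$. Thus
\begin{equation}\label{eq:incomplete}
K<n\quad\text{and}\quad1/\theta_K\le K^2\qquad\text{if $W_K$ is not complete.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
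For $k<K$, a row has at most $|W_k|\le k$ entries. For $k=K$, its entries are at least
$1/K$ and sum to at most $1$. A node $v$ therefore has at most $Lk$ entries for each
power of two $k$ with $Lk<d(v)$. These add up to less than $2d(v)$, so rows and columns
take space $O(m)$. The marks of a node fit in $O(\log n)$ bits.

Lemmas~\ref{lem:table} and~\ref{lem:eta} bound the time for $\psi$ and $\hat\eta$. Each
of the vectors $\rho$ and $\sigma_k$ takes $L$ sparse matrix--vector products, and each
group is found by linear-time selection. This costs $O(mL\log(2K))=O(m/\e)$. Every
sorting key is a level, an identifier, a degree or a multiple of $\xi$ in $[0,1]$, so
radix sort takes time $O(m+1/\xi)$.

The last claim is immediate for a complete group. Otherwise each $w\in W_K$ has rank at
least $K$, and $\sum_w\rho(w)\le n/\alpha$ gives $\rho(w)\le n/(\alpha K)$. Hence
$\sigma_K(u)\le n/(\alpha^2K)$. By \eqref{eq:incomplete},
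$(1+\sigma_K(u))/\theta_K\le2nK/\alpha^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
The claims hold for $i=0$. At a dense node, the first follows from
Lemma~\ref{lem:table}. For a light triple, \eqref{eq:incomplete} gives
\[
h_i(v,w)\le1/K+\xi/\alpha\le K\theta_K+\xi/\alpha\le2K\theta_K/\alpha .
\]
At a sparse node, both $h_i-P_i-Q_i$ and $Q_i$ are obtained by applying $H$ to the
previous level, which preserves the bounds. If there are no light triples, the same
induction gives $Q_i=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ferror}}

If $(u,k)$ is marked, the group is complete and Lemma~\ref{lem:split} applies. Assume
that it is not marked, and write $h(w)=h_\ell(u,w)$. By Lemma~\ref{lem:chernoff},
except with probability $|W_k|e^{-\lambda/4}$, every $w\in W_k$ with $h(w)\ge2\xi$ has
$\bar h(w)\ge h(w)/2$. Fix such an outcome of Step 2. Every non-candidate then has
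$h(w)<2\xi$, so its output $0$ is accurate enough. Every candidate has
$h(w)\le2\bar h(w)$.

Fix a candidate $w$ and put $D_i=P_i(\cdot,w)-\phi_i^w$. Then $D_0=0$, and for $i\ge1$,
\begin{equation}\label{eq:D}
D_i(v)=\begin{cases}
\big(H(D_{i-1}+r_{i-1}^w)\big)(v), & v\text{ sparse},\\
P_i(v,w)\,\one[P_i(v,w)<t_w], & v\text{ dense}.
\end{cases}
\end{equation}
In particular $0\le\phi_i^w\le P_i(\cdot,w)\le h_i(\cdot,w)$, whatever the outcome of
Step 2.

Define $Y_1,Y_2,Y_3$ as in Step 4 for a walk of at most $i$ steps from any node $v$.
For $i=0$ all three vanish. If $i\ge1$ and $v$ is dense, the walk exits at once, so
$Y_1+Y_2=D_i(v)$ and $\E[Y_3]=Q_i(v,w)$. If $v$ is sparse, the walk moves to $y$ with
probability $H(v,y)$, adds $r^w_{i-1}(y)$ to $Y_1$, and continues as a walk of at most
$i-1$ steps from $y$. So $\E[Y_1+Y_2]$ satisfies the recurrence \eqref{eq:D}, and
$\E[Y_3]$ satisfies the recurrence for $Q_i$. For the walk from $u$, this gives
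\[
\E[Y_1+Y_2]=D_\ell(u),\qquad\E[Y_3]=Q_\ell(u,w).
\]
The estimate of Step 4 therefore has mean $P_\ell(u,w)+Q_\ell(u,w)$.

We have $0\le Y_1\le Lkt_w$ and $0\le Y_2\le t_w$. Each of these variables has mean at
most $D_\ell(u)\le h(w)\le2\theta/t_w$. Together with Lemma~\ref{lem:split}, this yields
\[
\E[Y_1^2]\le2Lk\theta,\qquad\E[Y_2^2]\le2\theta,\qquad\E[Y_3^2]\le2k\theta/\alpha .
\]
Thus $\Var[Y_1+Y_3]\le8Lk\theta/\alpha$. By \eqref{eq:theta}, the variance of the
estimate is at most
\[
\frac{8Lk\theta}{\alpha R_1}+\frac{2\theta}{R_2}
\le\frac{k\theta^2}{8}+\frac{k\theta^2}{8}=\frac{\xi^2}{4}.
\]
By Lemmas~\ref{lem:median} and~\ref{lem:split}, except with probability
$e^{-\lambda/8}$, we have $h(w)-3\xi/\alpha\le M_w-\xi\le h(w)$. Clipping to
$[0,2\bar h(w)]$ preserves this, because that interval contains $h(w)$. A union bound
over the candidates finishes the proof. \qed

\subsection{Proof of Lemma~\ref{lem:ftime}}

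Suppose that $(u,k)$ is marked. Start with unit mass at $u$. For $i=\ell,\dots,1$, each
sparse node passes its mass to its in-neighbors according to $H$. Each dense node $v$
instead adds its mass times row $(i,v)$ to the output. Finally, add the remaining mass
on $W_k$ to the output. This computes $P_\ell(u,\cdot)\le h_\ell(u,\cdot)$, with
$O(Lk)$ work per node and level.

Suppose that $(u,k)$ is not marked. The claims about the output follow from
$0\le\hat h\le2\bar h$, $\|\bar h\|_1\le1$ and $\E[\bar h(w)]=h_\ell(u,w)$. Step 2 takes
time $\tO(1/\xi)$, and $1/\xi\le1/\theta$.

Consider Step 3 for a candidate $w$. The nonzero values at dense nodes form a prefix of
each column, and each is at least $t_w$. A node pushes only if its value is at least
$kt_w$, and it pushes only to the sparse prefix of its out-adjacency list. Each edge
used adds at least $\sqrt c\,kt_w/(Lk)=\sqrt c\,t_w/L$ to the next level. Since
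$\sum_i\|\phi_i^w\|_1\le\rho(w)$ and $t_w\le1\le\rho(w)$, the time and the number of
nonzero values are both
\[
\tO(\rho(w)/t_w)=\tO(\bar h(w)\rho(w)/\theta).
\]
The sum over candidates has expectation $\tO(\sigma_k(u)/\theta)$.

In Step 4, count how often each pair $(t,X_t)$ with $1\le t\le\tau$ occurs in the first
batch. This takes time $O(LR_1)$. One scan of the nonzero values of $r^w$ then gives
the mean of $Y_1$ for $w$. A walk has $Y_3\ne0$ for at most one candidate, namely
$X_\ell$, and one binary search in a row decides this. A walk in the second batch reads
at most one row, so that batch costs $O((L+k)R_2)$. This is $\tO(1/\theta)$ by
\eqref{eq:theta}. The $\lambda$ repetitions give the stated bound. \qed

\subsection{Proof of Lemma~\ref{lem:bvar}}

For uniform $U$, the variable $\Round(z;U)$ has mean $z$ and variance at most
$\min\{\theta z,\theta^2\}$. Let $x$ be a random nonnegative vector. Given $x$, the
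terms of $\Push(x)(v)$ are independent, so their sum has mean $(Hx)(v)$ and variance at
most $\min\{\theta(Hx)(v),d(v)\theta^2\}$. The rows of $H$ sum to at most $1$, so
Cauchy--Schwarz gives $\Var[(Hx)(v)]\le\sum_yH(v,y)\Var[x(y)]$. This step needs no
independence among the entries of $x$. By the law of total variance,
\begin{equation}\label{eq:pushvar}
\Var[\Push(x)(v)]\le\sum_yH(v,y)\Var[x(y)]
+\min\big\{\theta\,(H\E[x])(v),\ d(v)\theta^2\big\}.
\end{equation}
Induction, using the first term of the minimum, gives
\[
\E[g_i^w(v)]=a(w)h_i(v,w),\qquad\Var[g_i^w(v)]\le i\,\theta\,a(w)h_i(v,w).
\]

Let $v$ be dense and $i\ge1$. Then $\E[f_i(v)]=((P_i+Q_i)a)(v)$. The terms of $f_i(v)$
belong to different nodes $w$ and are independent. At most $k$ of them are stored. By
Lemma~\ref{lem:split} and \eqref{eq:theta},
\[
\Var[f_i(v)]\le k\theta^2+L\theta\sum_wa(w)Q_i(v,w)
\le\xi^2+\frac{4L\xi^2}{\alpha}\le\frac{5L\xi^2}{\alpha}.
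\]
For sparse $v$, use induction on $i$, starting from the deterministic vector $f_0=a$.
The mean follows the recurrence for $P_i+Q_i$. The second term of the minimum in
\eqref{eq:pushvar} gives
\[
\Var[f_i(v)]\le\sqrt c\cdot\frac{5L\xi^2}{\alpha}+Lk\theta^2\le\frac{5L\xi^2}{\alpha}.
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:btime}}

Each nonzero term added to some $g_i^w$ or $f_i$ with $i\ge1$ is at least $\theta$. By
the means computed above and Lemma~\ref{lem:split}, the expected sum of all entries of
these vectors is at most $2\sum_wa(w)\rho(w)$. The expected number of nonzero terms is
therefore at most $2\sum_wa(w)\rho(w)/\theta$.

Each scan of a list reads at most one entry beyond its nonzero terms. The number of
scans is at most the number of nonzero terms plus $O(L|\operatorname{supp}a|)$. Finding
a column or searching a row takes time $O(L)$. This proves the first bound.

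In a complete group, Step 1 is skipped. Each level of Step 2 reads at most $Lnk$ edges
into sparse nodes and $nk$ stored entries, and opens $O(n)$ lists. \qed

\subsection{Proof of Theorem~\ref{thm:error}}

The groups partition $V$. Hence all forward passes satisfy the conclusion of
Lemma~\ref{lem:ferror}, except with probability $2(L+1)ne^{-\lambda/8}$. Fix such
outputs and put $a_\ell=\sum_ka_{k,\ell}$. With Lemma~\ref{lem:eta},
\[
0\le a_\ell(w)\le h_\ell(u,w),\qquad
|a_\ell(w)-\eta(w)h_\ell(u,w)|\le13\xi/\alpha^3 .
\]
Let $Z$ be the output of one round. Lemmas~\ref{lem:bvar} and~\ref{lem:split} give
\[
\Big|\E[Z(v)]-\sum_{\ell=0}^L(H^\ell a_\ell)(v)\Big|
\le\frac\xi\alpha\sum_{\ell=0}^L\|a_\ell\|_1\le\frac{\xi}{\alpha^2}.
\]
By \eqref{eq:rows}, replacing $a_\ell(w)$ by $\eta(w)h_\ell(u,w)$ changes the sum on the
left by at most $13\xi/\alpha^4$. The levels $\ell>L$ of \eqref{eq:sling} contribute at
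most $\sum_{\ell>L}c^\ell\le\xi/\alpha$. Therefore
$|\E[Z(v)]-s(u,v)|\le15\xi/\alpha^4$.

By Lemma~\ref{lem:bvar}, $\Var[Z(v)]\le5ML\xi^2/\alpha$, so the average in Step 2 has
variance at most $\xi^2/4$. By Lemma~\ref{lem:median}, all $n$ medians are within $\xi$
of the corresponding $\E[Z(v)]$, except with probability $ne^{-\lambda/8}$. The total
error is at most $16\xi/\alpha^4\le\e$. The total failure probability is at most
$5Lne^{-\lambda/8}\le\delta$. \qed

\subsection{Proofs of Theorems~\ref{thm:query} and~\ref{thm:powerlaw}}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Lemma~\ref{lem:index} gives the index size and preprocessing time. If $(u,k)$ is
marked, each pass for $W_k$ takes time $O(L^2nk)$, and $nk<(1+\sigma_k(u))/\theta_k$.
Otherwise Lemmas~\ref{lem:ftime} and~\ref{lem:btime} bound the expected time of each
pass by $\tO((1+\sigma_k(u))/\theta_k)$, which is $\tO(nk)$ by Lemma~\ref{lem:index}.
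The cost of a backward pass contains no factor $\lambda$, and each is repeated
$O(\lambda ML)$ times. Medians take time linear in the number of nonzero entries. This
proves the first bound in \eqref{eq:main}. The second follows from
$K=O(\min\{\Delta,\e^{-2/3}\})$, $\sum_k\sigma_k(u)\le\kappa(u)/\alpha^2$ and
$\kappa(u)\ge\alpha^2$. Averaging over $u$ gives $\tO(\kappa/\e^{4/3})$.

The $j$-th largest value of $\rho$ is at most $n\pi_j/\alpha$. Hence
\begin{equation}\label{eq:sigmabar}
\bar\sigma_k:=\frac1n\sum_u\sigma_k(u)=\frac1n\sum_{w\in W_k}\rho(w)^2
\le\frac n{\alpha^2}\sum_{j\ge k}\pi_j^2 .
\end{equation}
The average over $u$ of the term for $k$ in \eqref{eq:main} is at most
\[
\min\{nk,\sqrt k/\e\}+\min\{nk,\bar\sigma_k\sqrt k/\e\}.
\]
The first minimum is $O(\Phi_n)$, since $k=O(k_n)$ and $n\pi_n\ge\alpha$. The second
vanishes if $W_k$ is empty. Otherwise choose $j\ge k$ that maximizes $j\pi_j^2$. Then
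$\bar\sigma_k=O(nj\pi_j^2\log n)$ by \eqref{eq:sigmabar}, and $k=O(k_j)$. So the second
minimum is $O(\Phi_j\log n)$. There are $O(\log(2/\e))$ groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powerlaw}]
By \eqref{eq:sigmabar}, $\bar\sigma_k=O(n^{2/\gamma-1}\sum_{j=k}^nj^{-2/\gamma})$. This
is $O(1)$ for $\gamma>2$ and $O(\log n)$ for $\gamma=2$. As $\sqrt k/\e=O(\e^{-4/3})$,
these two cases follow.

For $\gamma<2$, using $k\le2n$, we get $1+\bar\sigma_k=O((n/k)^{2/\gamma-1})$. The
average cost of $W_k$ is thus $\tO(n^{2/\gamma-1}k^{3/2-2/\gamma}/\e)$. This is largest
at $k=1$ if $\gamma\le4/3$, and at $k=K=O(\e^{-2/3})$ otherwise. Substitution gives
\eqref{eq:Tgamma}.

For an individual source and a nonempty group,
$\sigma_k(u)\le n\pi_k/\alpha^2=O((n/k)^{1/\gamma})$. If $\gamma\le2$, each term of
\eqref{eq:main} is therefore $O(n^{1/\gamma}/\e)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

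\header{Parameters.}
Fix an index $j$ that attains the maximum in the bound to be proved. Let $\mu=1$ for
part (a) and $\mu=1/2$ for part (b). In this proof, put
\begin{gather*}
J=\lceil j/20\rceil,\qquad
k=\min\Big\{J,\Big\lfloor\Big(\frac c{2\e}\Big)^{1/(2-\mu)}\Big\rfloor\Big\},\qquad
b=\lfloor J/k\rfloor,\\
D=\Big\lfloor\sqrt{ck^\mu/(2\e)}\Big\rfloor,\qquad
N=\min\big\{\lceil np_j\rceil D,\ \lfloor n/(10b)\rfloor\big\},\qquad
d_0=\min\{D,N\}.
\end{gather*}
Since $k^{2-\mu}\le c/(2\e)$ and $bk\le J\le n/10$, we have $1\le k\le d_0\le N$. We
claim that
\begin{equation}\label{eq:count}
bN^2/n=\Omega(\min\{n,A\}),\qquad\text{where }A=njp_j^2k^{\mu-1}/\e .
\end{equation}
Indeed, $bk=\Theta(j)$ and $D^2=\Theta(k^\mu/\e)$ give
$bN^2/n=\Omega(\min\{A,n/b\})$. If $k=J$, then $b=1$. Otherwise $1/\e=O(k^{2-\mu})$,
and $p_j\le1/j$ gives $A=O(nk/j)=O(n/b)$. In both cases \eqref{eq:count} follows.

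\header{The graphs.}
Create $b$ disjoint \emph{blocks}. Each block has \emph{hubs} $w_{t,0},w_{t,1}$ for
$1\le t\le k$, \emph{leaves} $v_{i,0},v_{i,1}$ for $1\le i\le N$, and \emph{fillers}
$y_1,\dots,y_N$. Two hubs, or two leaves, that differ only in the second subscript are
\emph{twins} and have consecutive identifiers. Each block has its own strings
$x_1,\dots,x_N\in\{0,1\}^k$. The $d_0$ in-neighbors of $v_{i,e}$ are
\[
w_{t,\,x_i(t)\oplus e}\quad(1\le t\le k)\qquad\text{and}\qquad
y_{i+1},\dots,y_{i+d_0-k}\quad(\text{indices modulo }N).
\]
The blocks use at most $5bN\le n/2$ nodes. For each $i$ with $np_i\ge4$, add a
\emph{center} with edges to $\lfloor np_i/4\rfloor$ new nodes. This uses at most $n/2$
more nodes. Add isolated nodes to reach $n$, and give a self-loop to every node that
has no in-neighbor.

A node $w$ with a self-loop has
$n\pi(w)=1+\sum_{v\in\outN(w)\setminus\{w\}}\sqrt c/d(v)$, and every other node has
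$n\pi(w)=\alpha$. Each hub points to exactly $N$ leaves, and
$N/d_0\le\lceil np_j\rceil$. Each filler points to $2(d_0-k)$ leaves. So the at most
$2j$ hubs have reverse PageRank $O(p_j)$, center $i$ has $\Theta(p_i)$, and all other
nodes have $\Theta(1/n)$.

It follows that $\pi_i=\Omega(p_i)$ for all $i$. For large $C$, a node with reverse
PageRank above $Cp_t$ is either one of the first $t-1$ centers or, if $j<t$, a hub.
There are at most $3(t-1)$ such nodes, so $\pi_i\le Cp_{\lceil i/3\rceil}$. Thus the
graph has profile $p$ for every choice of strings. The public data $\Gamma$ do not
depend on the strings either.

Distinct nodes with self-loops have SimRank $0$. By \eqref{eq:def}, for $i\ne i'$ in
one block,
\begin{equation}\label{eq:hard}
s(v_{i,0},v_{i',0})=\frac{c}{d_0^2}\big(k-\dist(x_i,x_{i'})+\nu_{i,i'}\big),
\end{equation}
where the number $\nu_{i,i'}$ of shared fillers does not depend on the strings.

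\header{Part (a).}
Let all strings be zero. Then \eqref{eq:hard} is at least $ck/D^2\ge2\e$. For each of
the $bN$ sources $v_{i,0}$, a correct answer has at least $N$ nonzero entries, counting
the source itself. The average time is $\Omega(bN^2/n)$, and \eqref{eq:count} proves
part (a).

\header{Part (b).}
Now $k=\Theta(k_j)$, so \eqref{eq:count} gives $bN^2k/n=\Omega(\Phi_j)$. If $k$ is
bounded by a constant, then $\Phi_j=O(\min\{n,njp_j^2/\e\})$ and part (a) suffices. In
that case the probe bound is read together with the cost of writing the output, as
usual. So assume that $k$, and hence $N$ and $n$, exceed a large constant. Choose all
strings independently and uniformly.

We first simulate probes by \emph{requests}. A request has $O(\log n)$ bits, and its
one-word answer depends only on $\Gamma$ and one string. The array and the in-adjacency
list of a leaf depend only on its own string. Each entry of a hub's out-adjacency list
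depends on at most one string, because twins have consecutive identifiers. All other
arrays and adjacency lists, and all inverted lists of non-hubs, are independent of the
strings.

It remains to handle an inverted list of a hub $w$. A leaf $v$ can occur in it only if
the edge $(w,v)$ is present. In that case $G_{w,v}$, with its tags, is the same for all
strings. The list is therefore obtained from a sequence determined by $\Gamma$ by
deleting the leaves that are not adjacent to $w$. One request tests one term of this
sequence. Leaves with different strings are deleted independently, each with
probability $1/2$, and two twins are never both deleted. Hence any $q$ consecutive terms
are all deleted with probability at most $2^{-q}$. Take a union bound over the
$n^{O(1)}$ lists and positions. For some $q=O(\log n)$, except with probability $1/n$,
every probe can be answered with at most $q$ requests.

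Suppose that the algorithm makes at most $T$ probes on average on every graph of the
family. Alice and Bob, holding uniform $x,y\in\{0,1\}^k$, use public coins to choose a
block, distinct indices $i,i'$, all other strings, and the random bits of the index and
the query. They set $x_i=x$ and $x_{i'}=y$. Alice simulates the query from $v_{i,0}$
and sends Bob the requests that concern $x_{i'}$. She gives up if a probe needs more
than $q$ requests. By \eqref{eq:hard}, a correct output determines $\dist(x,y)$ to
within $\e d_0^2/c\le\sqrt k/2$, which solves the problem in Lemma~\ref{lem:ghd}.

The source is uniform among $bN$ nodes and independent of the graph, so the expected
number of probes is at most $Tn/(bN)$. Given the graph, the source and the algorithm's
random bits, the index $i'$ is uniform among $N-1$ values. The expected communication
is therefore
\[
O\Big(\frac{Tn}{bN}\cdot\frac{q\log n}{N-1}\Big)=O\Big(\frac{Tn\log^2n}{bN^2}\Big).
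\]
Repeat the simulation a constant number of times with fresh public coins, and take the
majority. The error, including the probability of giving up, is then at most
$\delta_0/2$. Stop the protocol when its communication exceeds $2/\delta_0$ times its
expectation. By Markov's inequality, the error is now at most $\delta_0$, and we can
fix the public coins without increasing it. Lemma~\ref{lem:ghd} gives
\[
T=\Omega\Big(\frac{bN^2k}{n\log^2n}\Big)=\Omega\Big(\frac{\Phi_j}{\log^2n}\Big).
\]

Finally, we show that the bound for bounded $k$ holds for probes alone, without
charging for the output. Use the graphs with $\mu=1$, and let each string independently
be all zeros or all ones, with equal probability. Changing $x_{i'}$ changes
\eqref{eq:hard} by $ck/d_0^2\ge2\e$. Build these graphs with $D$ replaced by
$\max\{k,\lfloor D/2\rfloor\}$, which alters \eqref{eq:count} only by a constant factor.
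The change then exceeds $2\e$, except when $k=c/(2\e)$. Here $k$ is bounded, because
$k_j$ is; in the exceptional case we use $k=D=1$ if $\e<c/2$. If $\e=c/2$, we use
$k=D=1$ and recover the required information from the change of $c$ only when the
algorithm's error is strictly below $\e$, so for this single boundary value the bound
is the one on time from part (a). In all other cases a correct output tells whether
$x_{i'}=x_i$. For $N\ge2$, Alice must then make a request about $x_{i'}$ with constant
probability, since otherwise her answer is independent of that string. The union bound
above still applies, and the same count of requests gives $T=\Omega(bN^2/(n\log n))$.
For $N=1$, \eqref{eq:count} shows that $\Phi_j=O(1)$, and we count every query as
making at least one probe. \qed

\subsection{Proof of Corollary~\ref{cor:tight}}

The upper bounds are Theorems~\ref{thm:query} and~\ref{thm:powerlaw}.

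For (i), take $p_j=\alpha/n+\sqrt c\,(1-1/\gamma)\,j^{-1/\gamma}n^{1/\gamma-1}$. This
is a profile, and every graph with this profile satisfies \eqref{eq:powerlaw}. The
assumption $T_\gamma\le n$ implies $\e\ge1/n$. In the three cases of \eqref{eq:Tgamma},
choose $j=n$, $j=\lceil\e^{-2/3}\rceil$ and $j=1$, respectively. Each choice gives
$\Phi_j=\Omega(T_\gamma)$, so Theorem~\ref{thm:lower}(b) applies. For $\gamma\le4/3$,
Theorem~\ref{thm:lower}(a) with $j=1$ gives $\Omega(T_\gamma)$ for all algorithms.

For (ii), let $j=\lceil\e^{-2/3}\rceil$. Take $p_i=\alpha/n+\sqrt{c\kappa_0/(2nj)}$ for
$i\le j$, and $p_i=\alpha/n$ for $i>j$. Since $\kappa_0j\le2n$, this is a profile. Every
graph with this profile has $\kappa=\Theta(\kappa_0)$, and
$\Phi_j=\Omega(\kappa_0/\e^{4/3})$. Theorem~\ref{thm:lower}(b) finishes the proof. \qed

\end{document}
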